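\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title{Constant perturbations and the structural stability of weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lip}{\mathrm{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMB}{Theorem (Bayart)}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Bayart's characterization of the strongly structurally stable bilateral weighted shifts. The necessity of his conditions is obtained from constant perturbations alone. It follows that the same conditions characterize ordinary structural stability.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in linear dynamics is what becomes of the classical theory of hyperbolic systems in infinite dimensions. Properties which coincide for matrices, such as hyperbolicity, stability and shadowing, may then differ, and weighted shifts have supplied several of the examples which tell them apart.

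Let $X$ be one of the spaces $\ell_p(\ZZ)$, $1\leq p<+\infty$, or $c_0(\ZZ)$, with canonical basis $(e_k)_{k\in\ZZ}$. By a {\bf weight} we mean a real sequence $w=(w_k)_{k\in\ZZ}$ with $0<\inf_k w_k\leq\sup_k w_k<+\infty$. It defines an invertible operator on $X$, the bilateral weighted shift
\[ (B_wx)_k=w_{k+1}x_{k+1},\qquad k\in\ZZ. \]
In the first of the two independent parts of \cite{Bay21}, Bayart determined which of these operators are strongly structurally stable. This note gives a simpler proof of that theorem.

\subsection{Structural stability and strong structural stability}

Let $T$ be an invertible operator on a Banach space $X$. Call a map $\alpha:X\to X$ {\bf $\delta$-small} if $\|\alpha\|_\infty\leq\delta$ and $\Lip(\alpha)\leq\delta$. The operator $T$ is {\bf structurally stable} if there is $\delta>0$ such that every $\delta$-small $\alpha$ admits a homeomorphism $h$ of $X$ with
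\begin{equation}\label{eq:conj}
T\circ h=h\circ(T+\alpha).
\end{equation}
It is {\bf strongly structurally stable} if, for each $\veps>0$, one can choose $\delta$ so that $h$ may be taken with $\|h-I\|_\infty\leq\veps$.

Invertible hyperbolic operators have both properties, by the work of Hartman, Palis and Pugh \cite{Har60,Pal68,Pug69}. Bernardes and Messaoudi \cite{BM21} found the first nonhyperbolic examples, namely the shifts satisfying condition (C) below. Bayart then proved that there are no further examples among weighted shifts. We write $\NN=\{1,2,\dots\}$; the limits in the statement exist by Fekete's lemma.

\begin{THMB}
For a weight $w$, the shift $B_w$ on $\ell_p(\ZZ)$, $1\leq p<+\infty$, or on $c_0(\ZZ)$ is strongly structurally stable exactly in the following three cases:
\begin{enumerate}[(A)]
\item $\lim_{n}\sup_{k\in\ZZ}(w_k\cdots w_{k+n})^{1/n}<1$;
\item $\lim_{n}\inf_{k\in\ZZ}(w_k\cdots w_{k+n})^{1/n}>1$;
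\item $\lim_{n}\sup_{k\in\NN}(w_{-k}\cdots w_{-k-n})^{1/n}<1$ and $\lim_{n}\inf_{k\in\NN}(w_k\cdots w_{k+n})^{1/n}>1$.
\end{enumerate}
\end{THMB}

We know of two earlier proofs that these conditions are necessary. The one in \cite{Bay21} constructs by induction a perturbation made of bumps placed along one of its own orbits. It then uses a summability criterion and a separate instability result, both from \cite{BM21}. The other comes from a general theorem of Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite[Theorem 3.1]{MNST26}: strong structural stability implies shadowing for every invertible operator. They build a nonlinear perturbation from an approximate eigenvector of the adjoint, estimate its orbits, and apply the spectral characterization of shadowing due to Dragi\v{c}evi\'c and Pituk \cite{DP}. To arrive at (A), (B) or (C), one still needs the description of the shifts with the shadowing property \cite[Theorem 18]{BM21}.

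For shifts, it is enough to take $\alpha$ \emph{constant}. A map conjugate to $B_w$ has a fixed point, and a fixed point of $x\mapsto B_wx+y$ is a solution of $(I-B_w)x=y$. So $I-B_w$ is onto. The three cases are then read from one coordinate of the identity
\[ (I-B_w^N)^2=(I+B_w+\dots+B_w^{N-1})^2(I-B_w)^2. \]
The only tool is the open mapping theorem. Unlike the two earlier arguments, this one never uses a bound on $h-I$, so it gives a stronger statement.

\begin{theorem}\label{thm:main}
Let $w$ be a weight and let $B_w$ act on $\ell_p(\ZZ)$, $1\leq p<+\infty$, or on $c_0(\ZZ)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $B_w$ is strongly structurally stable;
\item $B_w$ is structurally stable;
\item $I-B_w$ is onto;
\item $w$ satisfies (A), (B) or (C).
\end{enumerate}
\end{theorem}

Our contribution is the proof of (ii)$\Rightarrow$(iii)$\Rightarrow$(iv); we have not seen the equivalence of (i) and (ii) stated elsewhere. The equivalence of (iii) and (iv) is not new as a statement. It can be derived from \cite{DP} and \cite{BM21} using the circular symmetry of shifts, and it is closely related to Ridge's description of the approximate point spectrum of a shift \cite{Rid70}. The inequality through which we prove it is a form of uniform expansivity of the adjoint, in the spirit of \cite{Hed71,DP}, and we iterate it as is usual for uniformly expansive operators (see \cite{BM21}). The implication (iv)$\Rightarrow$(i) is in \cite{BM21} and is quoted in \cite{Bay21}. We include a proof, by the known method, so that nothing is left to a reference.

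\subsection{Shadowing}

An invertible operator $T$ has the {\bf shadowing property} if, given $\veps>0$, there is $\delta>0$ such that, whenever $\sup_{m\in\ZZ}\|x_{m+1}-Tx_m\|\leq\delta$, some vector $x$ satisfies $\|x_m-T^mx\|<\veps$ for all $m\in\ZZ$. Bayart deduced from his theorem and \cite[Theorem 18]{BM21} that, for shifts, this property is equivalent to strong structural stability. Condition (iii) gives a direct proof, which also recovers \cite[Theorem 18]{BM21}.

\begin{corollary}\label{cor:shadow}
The conditions of Theorem \ref{thm:main} hold if and only if $B_w$ has the shadowing property.
\end{corollary}

\section{Structural stability of weighted shifts}

The necessity of Bayart's conditions rests on the following inequality between consecutive blocks of weights.

\begin{lemma}\label{lem:blocks}
If $I-B_w$ is onto, there is $N\in\NN$ such that the products $W_j=w_{jN+1}\cdots w_{jN+N}$ satisfy
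\[ \frac1{W_j}+W_{j+1}\geq4\qquad\textrm{for all }j\in\ZZ. \]
\end{lemma}

\begin{proof}
Write $T=B_w$. Since $(I-T)^2$ is onto, the open mapping theorem gives $M>0$ such that every unit vector is of the form $(I-T)^2x$ with $\|x\|\leq M$. Fix an integer $N\geq 6M\|w\|_\infty$.

Let $j\in\ZZ$ and $k=jN$. Choose $x$ with $\|x\|\leq M$ and $(I-T)^2x=e_{k+N-1}$. Applying $(I+T+\dots+T^{N-1})^2$ to both sides gives
\[ x-2T^Nx+T^{2N}x=(I+T+\dots+T^{N-1})^2e_{k+N-1}. \]
We take the $k$-th coordinate, using $(T^nz)_k=w_{k+1}\cdots w_{k+n}z_{k+n}$. On the right, only the power $T^{N-1}$ contributes, and its coefficient in the expanded square is $N$. Hence
\[ x_k-2W_jx_{k+N}+W_jW_{j+1}x_{k+2N}=\frac{NW_j}{w_{k+N}}. \]
All coordinates of $x$ have modulus at most $M$. Dividing by $MW_j$, we obtain
\[ \frac1{W_j}+2+W_{j+1}\geq\frac{N}{M\|w\|_\infty}\geq6.\qedhere \]
\end{proof}

The second lemma is needed only for sufficiency. It is due to Bernardes and Messaoudi \cite{BM20} for generalized hyperbolic operators and appears essentially in this form in \cite[Theorem 3.1]{MNST26}. The proof is a condensed version of the one in \cite{MNST26}, whose scheme goes back to \cite{Pug69}.

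\begin{lemma}\label{lem:green}
Let $T$ be an invertible operator on a Banach space $X$ and let $P$ be a bounded operator on $X$. Set $G_n=T^nP$ for $n\geq0$ and $G_n=-T^n(I-P)$ for $n<0$. If $K=\sum_{n\in\ZZ}\|G_n\|$ is finite, then $T$ is strongly structurally stable.
\end{lemma}

\begin{proof}
Let $C_b$ be the Banach space of bounded continuous maps from $X$ to $X$. For a homeomorphism $R$ of $X$, the formula
\[ \Gamma_Rf=\sum_{n\in\ZZ}G_n\circ f\circ R^{-n-1} \]
defines an operator on $C_b$ of norm at most $K$. Since $G_n-TG_{n-1}$ equals $I$ for $n=0$ and $0$ otherwise,
\begin{equation}\label{eq:green}
(\Gamma_Rf)\circ R=T\circ\Gamma_Rf+f.
\end{equation}

Given $\veps>0$, choose $\delta>0$ with $K\delta<\min(1,\veps)$ and $\delta\|T^{-1}\|<1$. Let $\alpha$ be $\delta$-small and set $S=T+\alpha$. Then $S$ is a homeomorphism: the equation $Sx=y$ says that $x$ is fixed by the contraction $x\mapsto T^{-1}(y-\alpha(x))$, and $\|Sx-Sx'\|\geq(\|T^{-1}\|^{-1}-\delta)\|x-x'\|$. Define
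\[ h=I-\Gamma_S\alpha. \]
This map is continuous, $\|h-I\|_\infty\leq\veps$, and $h\circ S=T\circ h$ by \eqref{eq:green}. It remains to show that $h$ is injective and has a continuous right inverse.

If $h(x)=h(x')$, then $h(S^mx)=h(S^mx')$ for all $m\in\ZZ$, that is,
\[ S^mx-S^mx'=\sum_{n\in\ZZ}G_n\big(\alpha(S^{m-n-1}x)-\alpha(S^{m-n-1}x')\big). \]
Thus $D=\sup_m\|S^mx-S^mx'\|$ is finite because $\alpha$ is bounded, and $D\leq K\delta D$ because $\Lip(\alpha)\leq\delta$. So $D=0$ and $x=x'$.

Finally, let $\psi\in C_b$ be the fixed point of the contraction $\psi\mapsto\Gamma_T(\alpha\circ(I+\psi))$, and let $g=I+\psi$. By \eqref{eq:green}, $g\circ T=T\circ g+\alpha\circ g=S\circ g$. Hence $S^m\circ g=g\circ T^m$ for all $m\in\ZZ$, which gives $(\Gamma_S\alpha)\circ g=\Gamma_T(\alpha\circ g)=\psi$. Therefore $h\circ g=g-\psi=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
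The implication (i)$\Rightarrow$(ii) is immediate.

\smallskip

(ii)$\Rightarrow$(iii). Let $\delta$ be given by structural stability and let $\|y\|\leq\delta$. The constant map $\alpha=y$ is $\delta$-small. Take $h$ as in \eqref{eq:conj} and set $x=h^{-1}(0)$. Then
\[ h(B_wx+y)=B_w(h(x))=0=h(x), \]
so $(I-B_w)x=y$. The range of $I-B_w$ is a subspace containing a ball, hence it is $X$.

\smallskip

(iii)$\Rightarrow$(iv). By Lemma \ref{lem:blocks}, $W_j>1/2$ implies $W_{j+1}>2$. The set $\{j:W_j>1/2\}$ is therefore empty, equal to $\ZZ$, or of the form $\{j:j\geq j_0\}$. Accordingly, one of the following holds:
\begin{itemize}
\item $W_j\leq1/2$ for all $j$;
\item $W_j>2$ for all $j$;
\item $W_j\leq1/2$ for all $j<j_0$, and $W_j>2$ for all $j>j_0$.
\end{itemize}
These cases give (A), (B) and (C) respectively. Indeed, a product of consecutive weights consists of whole blocks $W_j$ and at most $2N$ further weights, each lying between $\inf w$ and $\sup w$. So, with a constant $C$ independent of $k\in\ZZ$ and $n\in\NN$, we have $w_k\cdots w_{k+n}\leq C2^{-n/N}$ in the first case and $w_k\cdots w_{k+n}\geq C^{-1}2^{n/N}$ in the second. In the third case, the finitely many blocks with $|j|\leq|j_0|$ affect only the constant, and
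\[ w_{-k}\cdots w_{-k-n}\leq C2^{-n/N},\qquad w_k\cdots w_{k+n}\geq C^{-1}2^{n/N}\qquad(k,n\in\NN). \]

\smallskip

(iv)$\Rightarrow$(i). We apply Lemma \ref{lem:green} to $T=B_w$. In case (C), let $P$ be the projection onto the coordinates of negative index. For $n\geq1$,
\[ \|B_w^nP\|=\sup_{k\in\NN}w_{-k}\cdots w_{-k-n+1},\qquad
\|B_w^{-n}(I-P)\|=\sup_{k\in\NN}\frac1{w_k\cdots w_{k+n-1}}, \]
so $K<+\infty$ by the root test. In case (A), take $P=I$ and use in the same way $\|B_w^n\|=\sup_{k\in\ZZ}w_k\cdots w_{k+n-1}$. In case (B), take $P=0$ and use $\|B_w^{-n}\|=\sup_{k\in\ZZ}(w_k\cdots w_{k+n-1})^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shadow}]
Write $T=B_w$. Assume (iv) and take $G_n$ and $K$ as above; the argument in this direction is the standard one (see \cite{BCDMP18}). If the errors $y_m=x_{m+1}-Tx_m$ have norm at most $\delta$, then $z_m=\sum_nG_ny_{m-n-1}$ satisfies $z_{m+1}-Tz_m=y_m$ and $\|z_m\|\leq K\delta$. Thus $(x_m-z_m)$ is an orbit of $T$ within $K\delta$ of $(x_m)$.

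Conversely, assume that $T$ has the shadowing property, let $\delta$ correspond to $\veps=1$, and let $\|y\|\leq\delta$. Take any two-sided orbit of $x\mapsto Tx+y$ and subtract an orbit of $T$ which shadows it. We get a sequence with $\|z_m\|<1$ and $z_{m+1}=Tz_m+y$. Hence
\[ (I-T)\frac{z_0+\dots+z_{n-1}}n=y+\frac{z_0-z_n}n\xrightarrow{n\to+\infty}y. \]
So the closure of the image of the unit ball under $I-T$ contains the ball of radius $\delta$ about $0$. By successive approximation, as in the proof of the open mapping theorem, $I-T$ is onto.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bay21}
F. Bayart, \emph{Two problems on weighted shifts in linear dynamics}, arXiv:2101.02989 (2021).

\bibitem{BCDMP18}
N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals, \emph{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. \textbf{461} (2018), 796--816.

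\bibitem{BM20}
N. C. Bernardes Jr. and A. Messaoudi, \emph{A generalized Grobman--Hartman theorem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4351--4360.

\bibitem{BM21}
N. C. Bernardes Jr. and A. Messaoudi, \emph{Shadowing and structural stability for operators}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 961--980.

\bibitem{DP}
D. Dragi\v{c}evi\'c and M. Pituk, \emph{Duality between shadowing and uniform expansivity in linear dynamics}, Theorem 2.2, as quoted in \cite[Section 2]{MNST26}.

\bibitem{Har60}
P. Hartman, \emph{A lemma in the theory of structural stability of differential equations}, Proc. Amer. Math. Soc. \textbf{11} (1960), 610--620.

\bibitem{Hed71}
J. H. Hedlund, \emph{Expansive automorphisms of Banach spaces. II}, Pacific J. Math. \textbf{36} (1971), 671--675.

\bibitem{MNST26}
A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos, \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021 (2026).

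\bibitem{Pal68}
J. Palis, \emph{On the local structure of hyperbolic points in Banach spaces}, An. Acad. Brasil. Ci. \textbf{40} (1968), 263--266.

\bibitem{Pug69}
C. C. Pugh, \emph{On a theorem of P. Hartman}, Amer. J. Math. \textbf{91} (1969), 363--367.

\bibitem{Rid70}
W. C. Ridge, \emph{Approximate point spectrum of a weighted shift}, Trans. Amer. Math. Soc. \textbf{147} (1970), 349--356.

\end{thebibliography}

\end{document}
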